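\documentclass[11pt]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{assumption}[proposition]{Assumption}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\BigCone}{Big}
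\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\MovC}{\overline{Mov}}
\DeclareMathOperator{\EffC}{\overline{Eff}}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}

\title[On the volume function]{On the volume function of varieties whose effective divisors are movable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for a smooth complex projective variety $X$ of dimension $n$, the function $-\log\vol$ is a self-concordant barrier on the big cone if and only if the pseudoeffective cone equals the closed movable cone. The pseudoeffective cone then lies between two explicit round cones whose radii have the optimal ratio $n-1$. This applies to Calabi-Yau manifolds without uniruled divisors, of any dimension and Picard number, and does not use the Cone conjecture. The main tool is an extension of Siu's inequality to classes which need not be pseudoeffective.
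\end{abstract}

\maketitle

\section{Introduction}

The volume of a divisor $D$ on a projective variety $X$ of dimension $n$ measures the growth of $h^0(X,mD)$ at the order $m^n$. It is continuously differentiable on the big cone \cite{BFJ09}, with locally Lipschitz derivative \cite{CT26}, but it is hard to control near the boundary. Lesieutre \cite{L22} found a Calabi-Yau threefold on which it vanishes to the order $\frac32$, and hence a divisor of numerical dimension $\frac32$. Hoff and Stenger \cite{HS21} proved the same for every Calabi-Yau threefold of Picard number $2$ with infinitely many birational automorphisms. Their key estimate says that
\begin{equation}\label{eq_HS}
-\log\vol(a_1R_1+a_2R_2)=-\tfrac32\log a_1-\tfrac32\log a_2+O(1),
\end{equation}
where $R_1$ and $R_2$ span the boundary rays of the big cone. Jiang and Wang \cite{JW22} treated higher dimensions, and Filip, Lesieutre and Tosatti \cite{FLT26} showed that on Wehler manifolds the order of vanishing can oscillate.

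These computations move a divisor into a fundamental domain, so they are available only where the Cone conjecture is known. The varieties involved share a simpler property: the closed movable cone $\MovC(X)$ equals the pseudoeffective cone $\EffC(X)$. The main result of this paper is that this property alone ties the volume to the shape of the cone, with constants that depend only on the dimension. The precise relation is a notion from convex optimization.

\begin{definition}[{cf.\ \cite[Chapter 2]{NN94}}]
Let $f$ be a convex function on an open convex cone which tends to $+\infty$ at the boundary. Assume that $f$ is of class $C^2$ with locally Lipschitz Hessian, and put $\|M\|_\alpha^2=d^2f_\alpha(M,M)$. We call $f$ a \emph{self-concordant barrier} if
$$
|d^3f_\alpha(M,M,M)|\le 2\,\|M\|_\alpha^3
$$
for almost all $\alpha$ and all $M$.
\end{definition}

\begin{remark}
In \cite{NN94} the function is required to be $C^3$. This would exclude the volume of Lesieutre's threefold, see Example \ref{ex_Oguiso}. Basic examples of self-concordant barriers are $-\log\det$ on positive definite matrices and, more generally, $-\log p$ for a hyperbolic polynomial $p$, see \cite{Gul97}.
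\end{remark}

\begin{maintheorem}
Let $X$ be a smooth complex projective variety of dimension $n\ge2$. Then $f=-\log\vol$ is a self-concordant barrier on $\BigCone(X)$ if and only if $\MovC(X)=\EffC(X)$.

In this case, let $\alpha$ be big, let $M\in N^1(X)_\RR$, and define real numbers $x\ge y$ by
$$
(n-1)x+y=-df_\alpha(M),\qquad (n-1)x^2+y^2=\|M\|_\alpha^2 .
$$
If $y>-1$, then
\begin{equation}\label{eq_main}
\vol(\alpha+M)\ge(1+x)^{n-1}(1+y)\vol(\alpha).
\end{equation}
In particular, $\alpha+M$ is big whenever $\|M\|_\alpha<1$.
\end{maintheorem}

The equality $\MovC(X)=\EffC(X)$ holds for the threefolds of \cite{HS21} by \cite{LP13}. It holds for every manifold with $K_X\equiv0$ that contains no uniruled divisor, because on a manifold with $K_X\equiv 0$ the components of the stable base locus of a big divisor are uniruled \cite{Tak08}.

\begin{corollary}\label{cor_main}
Let $X$ be as above with $\MovC(X)=\EffC(X)$, and let $A$ be ample.
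\begin{enumerate}
\item[(a)] For a class $D$ with $A^{n-1}D>0$ put
$$
r(D)=\frac{(A^n)(A^{n-2}D^2)}{(A^{n-1}D)^2}.
$$
If $r(D)>1-\frac1{(n-1)^2}$, then $D$ is big. If $D$ is pseudoeffective, then $r(D)\ge0$.
\item[(b)] For a big class $\alpha$ put $|M|_\alpha=\inf\{t>0 \mid t\alpha\pm M\in\EffC(X)\}$. Then
$$
|M|_\alpha\le\|M\|_\alpha\le n\,|M|_\alpha .
$$
\item[(c)] If $n\ge3$ and $A^{n-1}M=0$, then $(A^n)(A^{n-3}M^3)^2\le4\,(-A^{n-2}M^2)^3$.
\item[(d)] The sectional curvatures of the metric $d^2f$ on $\Amp(X)$ lie in $[-1,2]$.
\end{enumerate}
\end{corollary}

For surfaces, the first half of (a) is the Riemann--Roch criterion that $D^2>0$ and $AD>0$ imply bigness. In general, (a) places a cross-section of $\EffC(X)$ between two concentric balls whose radii have ratio $n-1$, however large the Picard number is. For Picard number $2$, part (b) says that the Hessian of $-\log\vol$ is comparable to the Hessian of the main term in \eqref{eq_HS}, with no hypothesis on birational automorphisms. A failure of (c) on a Calabi-Yau manifold produces a uniruled divisor. Part (d) gives uniform bounds for the curvature studied by Wilson \cite{Wil04}, who asked whether it lies in $[-\frac12,0]$ in our normalization.

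The Main Theorem rests on an inequality which holds on every smooth projective variety.

\begin{theorem}\label{thm_ample}
Let $X$ be a smooth complex projective variety of dimension $n\ge2$, and let $A$ be an ample class. Let $B\in N^1(X)_\RR$ satisfy $A^{n-1}B\ge0$, $A^{n-2}B^2\ge0$ and $A^{n-2}BE\ge0$ for all prime divisors $E$. Then
$$
\vol(A-B)\ge A^n-nA^{n-1}B .
$$
\end{theorem}

For nef $B$ this is Siu's inequality \cite{Siu93}, and Xiao \cite{Xia14} extended it to movable classes. The classes $B$ which we need satisfy $A^{n-2}B^2=0$ and are usually not pseudoeffective. For them the two sides agree to second order in $B$, and this is why we get information on third derivatives. On Calabi-Yau threefolds, a related tangent line estimate is derived from the flop formula in \cite[Lemma 3.3]{Li26}.

We do not prove the Cone conjecture, and our results do not determine the numerical dimension of a boundary class. Indeed, $-k\log a_1-(n-k)\log a_2$ is self-concordant for all $1\le k\le n-1$. The value $\frac32$ in \eqref{eq_HS} comes from the action of a group on the N\'eron--Severi lattice.

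The proof has three steps. We first show that, after a small perturbation, the class $B$ of Theorem \ref{thm_ample} is nef on a complete intersection surface of high degree. Counting sections on the thickenings of this surface gives Theorem \ref{thm_ample}. Next, we extend the inequality from ample classes to almost all movable classes (Theorem \ref{thm_movable}). No minimal model is available here, and we use Fujita approximations which are uniform over all prime divisors. Finally, we expand the inequality to third order in the sense of distributions.

Section \ref{examples} contains examples. They show that \eqref{eq_main}, the constants in Corollary \ref{cor_main}(a) and the regularity in the Main Theorem are optimal.

\section{Preliminaries and notation}

Our general references are \cite{Laz04} and \cite{BFJ09}.

\begin{assumption}
Throughout, $X$ is a smooth complex projective variety of dimension $n\ge2$. A \emph{model} is a birational morphism $\pi\colon Y\to X$ with $Y$ smooth and projective, and $\tilde E\subset Y$ denotes the strict transform of a divisor $E\subset X$. Classes on different models are compared by pulling them back to a common one.
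\end{assumption}

\subsection*{The volume and its derivatives}

We fix a Euclidean norm $|\cdot|$ on $N^1(X)_\RR$. The cone $\MovC(X)$ is the closed cone generated by linear systems without fixed components, and $\Mov(X)$ is its interior. The stable base locus of a $\QQ$-divisor with class in $\Mov(X)$ has codimension at least $2$.

For big classes $\alpha_1,\dots,\alpha_n$, the positive intersection product $\langle\alpha_1\cdots\alpha_n\rangle$ is the supremum of $A_1\cdots A_n$ over all nef classes $A_i$ on models such that $\alpha_i-A_i$ is pseudoeffective. For a prime divisor $E$, the restricted volume $\vol_{X|E}(D)$ is the limit superior of $(n-1)!/m^{n-1}$ times the rank of $H^0(X,mD)\to H^0(E,mD|_E)$.

\begin{theorem}[{\cite[Sections 2.2 and 11.4]{Laz04}, \cite[Section 2, Thm.\ A, Cor.\ C]{BFJ09}}]\label{thm_BFJ}
\leavevmode
\begin{itemize}
\item The function $\vol$ is continuous on $N^1(X)_\RR$, and $\vol^{1/n}$ is concave on $\BigCone(X)$.
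\item The positive intersection product is symmetric, and it is homogeneous and superadditive in each variable. Moreover $\langle\alpha^n\rangle=\vol(\alpha)$.
\item The function $\vol$ is $C^1$ on $\BigCone(X)$. Write $\ell_\alpha=\frac1n\,d\vol_\alpha$. If $\alpha$ is big and nef, then $\ell_\alpha(M)=\alpha^{n-1}M$.
\item For a big $\QQ$-divisor $D$ and a prime divisor $E$ we have $\ell_D(E)=\vol_{X|E}(D)$.
\end{itemize}
\end{theorem}

We call a big class $\alpha$ \emph{regular} if $d\vol$ is differentiable at $\alpha$ with symmetric derivative. By Alexandrov's theorem \cite[Thm.\ 14.25]{Vil09}, almost every big class is regular. For regular $\alpha$ we put
$$
q_\alpha=\frac1{n(n-1)}\,d^2\vol_\alpha,\qquad\text{so that}\qquad \ell_{\alpha+M}=\ell_\alpha+(n-1)\,q_\alpha(M,\cdot)+o(|M|).
$$
Homogeneity gives $q_\alpha(\alpha,\cdot)=\ell_\alpha$ and $\ell_\alpha(\alpha)=\vol(\alpha)$. Concavity shows that $q_\alpha$ is negative semidefinite on $\ker\ell_\alpha$. By the Cauchy--Schwarz inequality on $\ker\ell_\alpha$, any two elements $P,P'$ of
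$$
\Pos_\alpha=\{P\mid \ell_\alpha(P)\ge0,\ q_\alpha(P,P)\ge0\}
$$
satisfy $q_\alpha(P,P')\ge0$.

An ample class $A$ is regular, and $q_A(P,P')=A^{n-2}PP'$ is nondegenerate by the Hodge index theorem. In this case $\Pos_A$ is self-dual, and a class in its interior is positive on $\Pos_A\setminus\{0\}$.

\begin{definition}
Let $\alpha\in\Mov(X)$ be regular. A class $B$ is \emph{$\alpha$-nef} if $B\in\Pos_\alpha$ and $q_\alpha(B,E)\ge0$ for every prime divisor $E$.
\end{definition}

The hypothesis of Theorem \ref{thm_ample} says that $B$ is $A$-nef. The next lemma is a Zariski decomposition with respect to $q_A$, analogous to the one in \cite[Section 4]{Bou04}.

\begin{lemma}\label{lem_Zariski}
Let $A$ be ample and let $B$ be in the interior of $\Pos_A$. Then $B=P+N$, where $P$ is $A$-nef, $N$ is pseudoeffective and $q_A(B,N)\le0$.
\end{lemma}

\begin{proof}
Write $q=q_A$, and let $\mathcal N$ be the closed convex cone of $A$-nef classes. The function $q(B,\cdot)$ is proper on $\Pos_A$. Hence it attains a minimum $\mu>0$ on $\{Z\in\mathcal N\mid q(Z,Z)=1\}$, say at $Z_0$. Put $P=\mu Z_0$ and $N=B-P$. Then $q(P,N)=0$, so $q(B,N)=q(N,N)\le0$.

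For $Z\in\mathcal N$ and $t\ge0$ we have $q(B,Z_0+tZ)\ge\mu\,q(Z_0+tZ,Z_0+tZ)^{1/2}$. Differentiating at $t=0$ gives $q(N,Z)\ge0$. Thus $N$ lies in the dual cone of $\mathcal N$. This dual cone is $\Pos_A+\EffC(X)$, the sum being closed because $\ell_A$ is positive on the non-zero elements of both summands. Now $P$ is positive on $\Pos_A\setminus\{0\}$ and non-negative on $\EffC(X)$. Since $q(P,N)=0$, we get $N\in\EffC(X)$.
\end{proof}

\subsection*{Uniform approximation by nef classes}

Let $\alpha\in\Mov(X)$, and choose an ample $\QQ$-divisor $H$ with $\alpha-H\in\Mov(X)$. For every $\QQ$-divisor $D$ close to $\alpha$ and every prime divisor $E$ we have $\vol_{X|E}(D)\ge H^{n-1}E$, since $E$ is not in the stable base locus of $D-H$. In the limit we obtain a constant $c>0$ with
\begin{equation}\label{eq_positive}
\ell_\alpha(G)\ge c\,|G|\qquad\text{for all }G\in\EffC(X).
\end{equation}
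The following lemma is proved like Fujita's theorem in \cite[Section 11.4]{Laz04}, see also \cite{ELMNP09}. What matters for us is that a single model serves all prime divisors.

\begin{lemma}\label{lem_approx}
Let $\alpha\in\Mov(X)$ and $0<\eps<1$. There exist a model $\pi\colon Y\to X$ and a big semiample $\QQ$-divisor $A$ on $Y$ with the following properties.
\begin{enumerate}
\item[(a)] The class $\alpha-A$ is pseudoeffective and $|\pi_*A-\alpha|<\eps$.
\item[(b)] If $A'$ is nef on some model and $(1-\eps)\alpha-A'$ is pseudoeffective, then $A-A'$ is pseudoeffective.
\item[(c)] For every prime divisor $E\subset X$,
$$
(1-\eps)\,\ell_\alpha(E)\le A^{n-1}\tilde E\le(1+\eps)\,\ell_\alpha(E).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\QQ$-divisors $D_1,D_2$ with classes in $\Mov(X)$ such that $D_2-D_1$ and $\alpha-D_2$ are ample. By \eqref{eq_positive} we can take them so close to $\alpha$ that $|D_2-\alpha|<\eps$, that $D_1-(1-\eps)\alpha$ is big, and that
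$$
\ell_{D_1}\ge(1-\eps)\ell_\alpha\quad\text{and}\quad\ell_{D_2}\le(1+\eps)\ell_\alpha\qquad\text{on }\EffC(X).
$$
For large and divisible $k$, the divisor $k(D_2-D_1)$ is very ample, $|kD_2|$ has no fixed component, and $\O_X(kD_2)\otimes\cJ(\|kD_1\|)$ is globally generated \cite[Cor.\ 11.2.13]{Laz04}. Write $\mathfrak b$ for base ideals. Subadditivity of asymptotic multiplier ideals \cite[Section 11.2]{Laz04} gives, for all $m\ge1$,
$$
\mathfrak b(|mkD_1|)\subseteq\cJ(\|mkD_1\|)\subseteq\cJ(\|kD_1\|)^m\subseteq\mathfrak b(|kD_2|)^m .
$$
Let $\pi$ resolve $\mathfrak b(|kD_2|)$ and write $\pi^*(kD_2)=kA+F$, where $|kA|$ is free and the fixed part $F$ is exceptional. Then (a) holds, and the pullback of every section of $mkD_1$ vanishes along $mF$.

For (b), we pass to a common model. As $D_1-A'$ is big, we can write $D_1\sim_\QQ A''+E''$ with $\QQ$-divisors $A''$ and $E''\ge0$ such that $A''-A'$ is ample. For divisible $m$ the system $|mkA''|$ is free, and each member of $|mkA''|+mkE''$ contains $mF$. So $kE''\ge F$, and $A-A''\sim_\QQ(D_2-D_1)+(E''-\frac1kF)$ is big. This proves (b), and the case $A'=0$ shows that $A$ is big.

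For (c), take a section $s$ of $k(D_2-D_1)$ which does not vanish identically on $E$. Multiplication by $s^m$ and removal of $mF$ turn sections of $mkD_1$ into sections of $mkA$. Adding $mF$ turns sections of $mkA$ into sections of $mkD_2$. Since $\tilde E\not\subset F$, we get
$$
\vol_{X|E}(D_1)\le\vol_{Y|\tilde E}(A)\le\vol_{X|E}(D_2).
$$
By Theorem \ref{thm_BFJ}, this reads $\ell_{D_1}(E)\le A^{n-1}\tilde E\le\ell_{D_2}(E)$.
\end{proof}

We call $A$ an \emph{$\eps$-approximation} of $\alpha$. It remains one on every higher model. Products of nef classes are monotone for the pseudoeffective order. Hence, if $A_i$ is an $\eps$-approximation of $\alpha_i$, then
\begin{equation}\label{eq_products}
(1-\eps)^n\langle\alpha_1\cdots\alpha_n\rangle\le A_1\cdots A_n\le\langle\alpha_1\cdots\alpha_n\rangle .
\end{equation}
In particular, the Khovanskii--Teissier inequalities \cite[Section 1.6]{Laz04} hold for positive products of classes in $\Mov(X)$.

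\begin{lemma}\label{lem_first}
For $\alpha,\beta\in\Mov(X)$ we have $\langle\alpha^{n-1}\beta\rangle=\ell_\alpha(\beta)$. If $\alpha$ is regular, then $\MovC(X)\subseteq\Pos_\alpha$.
\end{lemma}

\begin{proof}
Let $A$ and $A'$ be $\eps$-approximations of $\alpha$ and $\beta$ on a common model. A general member of a free multiple of $A'$ has no exceptional component. By Lemma \ref{lem_approx}(c), the ratio of $A^{n-1}A'$ and $\ell_\alpha(\pi_*A')$ lies in $[1-\eps,1+\eps]$. The first claim follows for $\eps\to0$. Together with superadditivity it gives $\ell_{\alpha+t\beta}(\beta)\ge\ell_\alpha(\beta)>0$ for $t>0$. Hence $q_\alpha(\beta,\beta)\ge0$.
\end{proof}

Next we show that positive products also compute the second derivative.

\begin{lemma}\label{lem_second}
Let $\alpha\in\Mov(X)$ be regular, let $B\in N^1(X)_\RR$ and put $\alpha_\tau=\alpha+\tau B$. For $\tau\to0$,
$$
\langle\alpha^{n-2}\alpha_\tau^2\rangle-2\langle\alpha^{n-1}\alpha_\tau\rangle+\langle\alpha^n\rangle=\tau^2q_\alpha(B,B)+o(\tau^2).
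$$
\end{lemma}

\begin{proof}
Fix a closed ball $K\subset\Mov(X)$ with center $\alpha$. For $0\le j\le n-1$ and $\beta\in K$ put
$$
\phi_j(\beta)=\langle\alpha^{n-1-j}\alpha_\tau^j\beta\rangle,\qquad\psi_j(\beta)=\ell_\alpha(\beta)+j\tau\,q_\alpha(B,\beta).
$$
All error terms below are uniform on $K$. By Lemma \ref{lem_first}, $\phi_0=\psi_0$ and $\phi_{n-1}=\psi_{n-1}+o(\tau)$. The Khovanskii--Teissier inequalities give
$$
\phi_j\ge\phi_0^{1-\frac j{n-1}}\phi_{n-1}^{\frac j{n-1}}=\psi_j+o(\tau).
$$
On the other hand, superadditivity and Lemma \ref{lem_first} give
$$
2^{1-n}\sum_j\binom{n-1}j\phi_j\le\ell_{\alpha_{\tau/2}}=2^{1-n}\sum_j\binom{n-1}j\psi_j+o(\tau).
$$
Therefore $\phi_j-\psi_j=o(\tau)$ for each $j$. The function $\phi_1-\psi_1$ is concave on $K$, so on the ball of half the radius its Lipschitz constant is $o(\tau)$. As $|\alpha_\tau-\alpha|=O(\tau)$, we obtain
$$
\phi_1(\alpha_\tau)-\phi_1(\alpha)=\tau\ell_\alpha(B)+\tau^2q_\alpha(B,B)+o(\tau^2).
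$$
It remains to subtract $\phi_0(\alpha_\tau)-\phi_0(\alpha)=\tau\ell_\alpha(B)$.
\end{proof}

\section{Estimating the volume}

\subsection*{Ample classes}

We start with a restriction theorem. Differentiating along the family of complete intersections is an idea from the theorems of Grauert--M\"ulich and Flenner \cite{Fle84}.

\begin{proposition}\label{prop_surface}
Let $n\ge3$, let $A$ be very ample, and let $B$ be an $A$-nef divisor in the interior of $\Pos_A$. For $k\gg0$ there is a smooth complete intersection $S$ of $n-2$ members of $|kA|$ such that $B|_S$ is nef.
\end{proposition}

\begin{proof}
Write $q=q_A$. The closed cone $\{Z\mid q(B,Z)\le0\le q(A,Z)\}$ meets $\Pos_A$ only at the origin. Hence $q(Z,Z)\le-c|Z|^2$ on this cone for some $c>0$. It follows that only finitely many integral numerical classes $L$ satisfy
\begin{equation}\label{eq_finite}
q(B,L)<0,\qquad q(A,L)\ge0,\qquad q(L,L)+q(A,L)\ge0 .
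\end{equation}
We take $k$ so large that $kA-L$ is ample for all of them.

Put $W=\Sym^kH^0(X,A)$ and let $V$ be the kernel of the evaluation map
$$
W^{\oplus(n-2)}\otimes\O_X\to\O_X(kA)^{\oplus(n-2)}.
$$
Let $z_i$ be a basis of $H^0(X,A)$. The forms of degree $k$ vanishing at a point $\xi$ are spanned by the forms $(z_i(\xi)z_j-z_j(\xi)z_i)g$ with $\deg g=k-1$. Hence $V\otimes\O_X(A)$ is globally generated. The total space $p\colon\cS\to X$ of $V$ is the universal complete intersection: its fiber over $u\in W^{\oplus(n-2)}$ is the zero scheme $S_u$ of $u$.

Assume that $B$ is nef on no smooth surface $S_u$. Since $\mathbb C$ is uncountable, $B$ is then not nef on the generic fiber. So there is a prime divisor $\cC\subset\cS$ whose general fiber $C_u\subset S_u$ is a curve with $BC_u<0$. As $\cS$ is a vector bundle over $X$, the divisor $\cC$ is cut out by a section $\sigma$ of $p^*L$ for some line bundle $L$ on $X$. In particular, $C_u$ is the divisor of a section of $L|_{S_u}$, and the first two inequalities of \eqref{eq_finite} hold. Since $B$ is $A$-nef, the first one implies
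$$
H^0(X,L)=0 .
$$

Thus $\sigma$ is not pulled back from $X$. Over the generic point of $X$ it is an irreducible polynomial of positive degree, so it does not divide all its partial derivatives. In other words, the derivative $p^*V\to p^*L$ of $\sigma$ along the fibers of $p$ is non-zero on a dense open subset of $\cC$. For general $u$ this subset meets every component $C$ of $C_u$, and we get a non-zero map $V|_C\to L|_C$. Global generation of $V\otimes\O_X(A)$ gives $(L+A)C\ge0$. Summing over the components yields the third inequality of \eqref{eq_finite}.

By the choice of $k$ and Kodaira vanishing, $H^i(X,L-ikA)=0$ for $1\le i\le n-2$. The Koszul complex shows that $H^0(X,L)\to H^0(S_u,L|_{S_u})$ is surjective. The target is non-zero, which is a contradiction.
\end{proof}

As in Grothendieck's approach to the Lefschetz theorems, we now compute sections on the infinitesimal neighborhoods of $S$.

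\begin{proof}[Proof of Theorem \ref{thm_ample}]
For $n=2$ the class $B$ is nef, and the claim is Siu's inequality \cite[Thm.\ 2.2.15]{Laz04}. Let $n\ge3$. By continuity we may replace $B$ with $B+\eta A$ for small $\eta>0$. Then $B$ is in the interior of $\Pos_A$, and $q_A(B,\cdot)$ is positive on $\EffC(X)\setminus\{0\}$. These conditions are open in $(A,B)$. By continuity and homogeneity we may therefore assume that $A$ is very ample and $B$ is integral.

Let $S=\{s_1=\dots=s_{n-2}=0\}$ with $s_i\in H^0(X,kA)$ be as in Proposition \ref{prop_surface}. The divisor $B|_S$ is nef and big. Let $m>0$ and $L=m(A-B)$. Choose $j>m$ such that $jkA-L$ is ample, and let $S_j$ be the subscheme defined by $s_1^j,\dots,s_{n-2}^j$. The Koszul complex and Kodaira vanishing give $h^0(X,L)\ge h^0(S_j,L)$.

The monomials in the $s_i$ define a filtration of $\O_{S_j}$ with quotients $\O_S(-k|a|A)$, where $a\in\{0,\dots,j-1\}^{n-2}$ and $|a|=\sum a_i$. By the long exact sequence in cohomology, the function $\chi_1=h^0-h^1$ satisfies $\chi_1(\mathcal F)\ge\chi_1(\mathcal F')+\chi_1(\mathcal F/\mathcal F')$ for coherent sheaves $\mathcal F'\subset\mathcal F$. Hence
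$$
h^0(X,L)\ge\sum_a\chi_1(S,u_aA-mB),\qquad u_a=m-k|a| .
$$
If $u\le0$, then $h^1(S,uA-mB)=0$ by Kawamata--Viehweg vanishing, so these terms are non-negative. If $0<u\le m$, then Serre duality and the same vanishing theorem give
$$
h^2(S,uA-mB)=h^0(S,K_S+mB-uA)\le h^0(S,K_S+mB)=\chi(S,-mB).
$$
By Riemann--Roch,
\begin{align*}
\chi_1(S,uA-mB)&\ge\chi(S,uA-mB)-\chi(S,-mB)\\
&=k^{n-2}\Big(\frac{u^2}2A^n-um\,A^{n-1}B\Big)+O(m).
\end{align*}
Comparison with an integral over a simplex gives, for $e=1,2$,
$$
k^{n-2}\sum_{u_a>0}\frac{u_a^e}{e!}=\frac{m^{n-2+e}}{(n-2+e)!}+O(m^{n-3+e}),
$$
and the number of summands is $O(m^{n-2})$. Altogether,
\[
h^0(X,m(A-B))\ge\frac{m^n}{n!}\big(A^n-nA^{n-1}B\big)+O(m^{n-1}).\qedhere
\]
\end{proof}

\subsection*{Movable classes}

A Fujita approximation introduces new prime divisors, on which the hypothesis of Theorem \ref{thm_ample} can fail. We correct this with Lemma \ref{lem_Zariski} and show that the correction disappears in the limit.

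\begin{theorem}\label{thm_movable}
Let $\alpha\in\Mov(X)$ be regular and let $B$ be $\alpha$-nef. Then
$$
\vol(\alpha-B)\ge\vol(\alpha)-n\,\ell_\alpha(B).
$$
\end{theorem}

\begin{proof}
After replacing $B$ with $B+\eta\alpha$ for small $\eta>0$, we may assume that $\ell_\alpha(B)>0$, that $q_\alpha(B,B)>0$, and that $q_\alpha(B,\cdot)\ge\eta\,\ell_\alpha$ on $\EffC(X)$. By \eqref{eq_positive} and Lemma \ref{lem_second} we can fix $\tau>0$ and $\theta>1$ such that $\alpha_\tau=\alpha+\tau B$ lies in $\Mov(X)$ and
\begin{equation}\label{eq_tau}
\ell_{\alpha_\tau}\ge\theta\,\ell_\alpha\ \text{ on }\EffC(X),\qquad\langle\alpha^{n-2}\alpha_\tau^2\rangle-2\langle\alpha^{n-1}\alpha_\tau\rangle+\langle\alpha^n\rangle>0 .
\end{equation}

Let $A$ and $A'$ be $\eps$-approximations of $\alpha$ and $\alpha_\tau$ on a common model $\pi\colon Y\to X$. We make $A$ ample by adding $\delta H$, where $H$ is ample on $Y$. This increases $A^{n-1}\tilde E$ by at most $((A+\delta H)^{n-1}-A^{n-1})\pi^*E$. By \eqref{eq_positive}, for small $\delta$ this is less than $\eps\,\ell_\alpha(E)$ for all $E$. We also take $\delta$ so small that $\pi_*A$ and the mixed products of $A$ and $A'$ change by less than $\eps$. Put
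$$
B_Y=\frac1\tau(A'-A).
$$
For $\eps\to0$, Lemma \ref{lem_approx}, \eqref{eq_products} and Lemma \ref{lem_first} give
$$
\pi_*A\to\alpha,\qquad\pi_*B_Y\to B,\qquad A^n\to\vol(\alpha),\qquad A^{n-1}B_Y\to\ell_\alpha(B),
$$
and $A^{n-2}B_Y^2$ has a positive limit by \eqref{eq_tau}. Moreover,
\begin{equation}\label{eq_uniform}
A^{n-1}\tilde E=(1+O(\eps))\,\ell_\alpha(E),\qquad A'^{\,n-1}\tilde E=(1+O(\eps))\,\ell_{\alpha_\tau}(E)
\end{equation}
uniformly in the prime divisor $E\subset X$.

We estimate $B_Y$ against the prime divisors of $Y$. The Khovanskii--Teissier inequality on $\tilde E$ says
$$
A^{n-2}A'\tilde E\ge(A^{n-1}\tilde E)^{\frac{n-2}{n-1}}(A'^{\,n-1}\tilde E)^{\frac1{n-1}} .
$$
Combining it with \eqref{eq_tau} and \eqref{eq_uniform}, we find $c>0$, independent of $E$ and of small $\eps$, for which the first of the following inequalities holds:
\begin{equation}\label{eq_primes}
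q_A(B_Y,\tilde E)\ge c\,A^{n-1}\tilde E,\qquad q_A(B_Y,F)\ge-\frac1\tau A^{n-1}F .
\end{equation}
The second holds for every effective divisor $F$ on $Y$, because $A'$ is nef.

Write $B_Y=P+N$ as in Lemma \ref{lem_Zariski}. The class $N$ is a limit of effective $\RR$-divisors. We split each of them into its non-exceptional and its exceptional part. Both parts have bounded $A$-degree, so along a subsequence they converge to pseudoeffective classes $N'$ and $N''$, with $N=N'+N''$ and $\pi_*N''=0$. From \eqref{eq_uniform}, \eqref{eq_primes} and $q_A(B_Y,N)\le0$ we get
\begin{equation}\label{eq_N}
A^{n-1}N'=(1+O(\eps))\,\ell_\alpha(\pi_*N),\qquad c\,A^{n-1}N'\le\frac1\tau A^{n-1}N'' .
\end{equation}
As $A^{n-1}P\ge0$, the number $A^{n-1}N$ is bounded independently of $\eps$. By \eqref{eq_N} and \eqref{eq_positive}, so is the class $\pi_*N$. Along a sequence $\eps\to0$ we may assume
$$
\pi_*N\to G\in\EffC(X),\qquad A^{n-1}N''\to e\ge0 .
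$$

The volume does not decrease under $\pi_*$. For every $t>0$, Theorem \ref{thm_ample} on $Y$ therefore gives $\vol(\pi_*(A-tP))\ge A^n-ntA^{n-1}P$. In the limit,
\begin{equation}\label{eq_limit}
\vol\big(\alpha-t(B-G)\big)\ge\vol(\alpha)-nt\,\ell_\alpha(B-G)+nte .
\end{equation}
The derivative of the left-hand side at $t=0$ is $-n\,\ell_\alpha(B-G)$, so $e=0$. Then \eqref{eq_N} gives $\ell_\alpha(G)=0$, and $G=0$ by \eqref{eq_positive}. The claim is now \eqref{eq_limit} for $t=1$.
\end{proof}

\subsection*{Self-concordance}

From now on $f=-\log\vol$, which is a convex $C^1$ function on $\BigCone(X)$. At a regular class $\alpha$ we have
\begin{equation}\label{eq_norm}
-df_\alpha(M)=\frac{n\,\ell_\alpha(M)}{\vol(\alpha)},\qquad\|M\|_\alpha^2=df_\alpha(M)^2-\frac{n(n-1)\,q_\alpha(M,M)}{\vol(\alpha)} .
\end{equation}

\begin{lemma}\label{lem_regular}
Assume that $\MovC(X)=\EffC(X)$. Then \eqref{eq_main} holds for every regular class $\alpha$, and $\|M\|_\alpha\le n|M|_\alpha$.
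\end{lemma}

\begin{proof}
Write $M=a\alpha+M_0$ with $\ell_\alpha(M_0)=0$, and define $b\ge0$ by $q_\alpha(M_0,M_0)=-b^2\vol(\alpha)$. By \eqref{eq_norm}, $-df_\alpha(M)=na$ and $\|M\|_\alpha^2=na^2+n(n-1)b^2$. Thus
$$
x=a+b,\qquad y=a-(n-1)b .
$$
The class $B=b\alpha-M_0$ satisfies $q_\alpha(B,B)=0$ and $\ell_\alpha(B)=b\vol(\alpha)$, so it lies in $\Pos_\alpha$. By Lemma \ref{lem_first} and our assumption, all prime divisors lie in $\Pos_\alpha$ as well. Hence $B$ is $\alpha$-nef. We have $\alpha+M=(1+x)\alpha-B$ and $1+x\ge1+y>0$. Theorem \ref{thm_movable} for $B/(1+x)$ gives
$$
\vol(\alpha+M)\ge(1+x)^n\Big(1-\frac{nb}{1+x}\Big)\vol(\alpha)=(1+x)^{n-1}(1+y)\vol(\alpha).
$$

A pseudoeffective class $P$ lies in $\Pos_\alpha$, so $\|P\|_\alpha\le-df_\alpha(P)$ by \eqref{eq_norm}. If both classes $t\alpha\pm M$ are pseudoeffective, it follows that
\[
2\|M\|_\alpha\le\|t\alpha+M\|_\alpha+\|t\alpha-M\|_\alpha\le-df_\alpha(2t\alpha)=2nt .\qedhere
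\]
\end{proof}

\begin{theorem}[$\Rightarrow$ Main Theorem]
The function $f$ is a self-concordant barrier if and only if $\MovC(X)=\EffC(X)$. In this case every big class is regular, so that \eqref{eq_main} holds on all of $\BigCone(X)$.
\end{theorem}

\begin{proof}
Assume that $\MovC(X)=\EffC(X)$. Let $\alpha$ be regular and $\|M\|_\alpha<1$. Then $|x|,|y|<1$, and $(n-1)|x|^j+|y|^j\le\|M\|_\alpha^j$ for all $j\ge2$. Taking logarithms in \eqref{eq_main} and using convexity, we get
\begin{equation}\label{eq_Taylor}
0\le f(\alpha+M)-f(\alpha)-df_\alpha(M)\le\sum_{j\ge2}\frac1j\|M\|_\alpha^j .
\end{equation}
By Lemma \ref{lem_regular}, $\|M\|_\alpha=O(|M|)$ locally uniformly in $\alpha$. So the middle term of \eqref{eq_Taylor} is $O(|M|^2)$ locally uniformly for regular $\alpha$, and by continuity for all $\alpha$. Hence $df$ is locally Lipschitz. In particular, the distribution $\partial_M^2f$ is the locally bounded function $\alpha\mapsto\|M\|_\alpha^2$.

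Fix $M$ and a smooth function $\varphi\ge0$ with compact support in $\BigCone(X)$. We apply \eqref{eq_Taylor} to $tM$ for small $t>0$ and integrate:
$$
\int\varphi(\alpha)\Big(f(\alpha+tM)-f(\alpha)-t\,df_\alpha(M)-\frac{t^2}2\|M\|_\alpha^2\Big)d\alpha\le\frac{t^3}3\int\varphi(\alpha)\|M\|_\alpha^3\,d\alpha+O(t^4).
$$
Moving the translation to $\varphi$ shows that the left-hand side is $\frac{t^3}6(\partial_M^3f)(\varphi)+O(t^4)$. Therefore $\partial_M^3f\le2\|M\|_\alpha^3$ as distributions. The same holds for $-M$, so $\partial_M^3f$ is a function of absolute value at most $2\|M\|_\alpha^3$. By polarization, all third derivatives of $f$ are locally bounded. Thus $f$ is $C^2$ with locally Lipschitz Hessian. Letting $M$ run through a countable dense set, we obtain the self-concordance inequality for almost all $\alpha$ and all $M$. Finally, $f$ tends to $+\infty$ at the boundary because the volume vanishes there.

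Conversely, assume that $f$ is a self-concordant barrier and $\MovC(X)\ne\EffC(X)$. There is a big $\QQ$-divisor $D$ whose stable base locus contains a prime divisor $E$. Then $E$ lies in the stable base locus of every $\QQ$-divisor with class in the non-empty open set $U=\BigCone(X)\cap(D-\Amp(X))$. By Theorem \ref{thm_BFJ}, $\partial_Ef=0$ on $U$.

By Fubini's theorem we can choose $\alpha\in U$ such that $g(t)=\|E\|_{\alpha-tE}^2$ satisfies $|g'|\le2g^{3/2}$ almost everywhere on the interval where $\alpha-tE$ is big. The function $g$ is locally Lipschitz and vanishes at $0$, so it vanishes identically by Gr\"onwall's lemma. Hence $f(\alpha-tE)$ is constant. This is impossible, since $\alpha-tE$ reaches the boundary of the big cone for a finite $t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_main}]
(a) After scaling, $D=A+M$ with $A^{n-1}M=0$. In the notation of the proof of Lemma \ref{lem_regular} we have $a=0$ and $r(D)=1-b^2$. The hypothesis means $y=-(n-1)b>-1$, so $D$ is big by \eqref{eq_main}. The second claim follows from Lemma \ref{lem_first}.

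(b) If $t>\|M\|_\alpha$, then both classes $t\alpha\pm M$ are big by the Main Theorem. The other inequality is in Lemma \ref{lem_regular}.

(c) For small $t>0$, inequality \eqref{eq_main} reads
$$
\sum_j\binom njt^jA^{n-j}M^j\ge(1+tb)^{n-1}\big(1-(n-1)tb\big)A^n=\sum_j\binom nj(1-j)(tb)^jA^n .
$$
The terms with $j\le2$ agree, so $A^{n-3}M^3\ge-2b^3A^n$. Applying this to $\pm M$ and substituting $b^2=-A^{n-2}M^2/A^n$ gives the claim.

(d) On $\Amp(X)$ the function $f$ is smooth. A symmetric trilinear form on a Euclidean space attains its norm on the diagonal (see \cite[Appendix 1]{NN94}), so $T=d^3f$ has norm at most $2$. By \cite{Tot04}, the curvature of the plane spanned by orthonormal vectors $u,w$ is
$$
\tfrac14\big(\|T(u,w,\cdot)\|^2-\big(T(u,u,\cdot),T(w,w,\cdot)\big)\big),
$$
where we use the dual inner product. This number lies in $[-1,2]$.
\end{proof}

\section{Examples}\label{examples}

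We begin with a case of equality.

\begin{example}
Let $X=\PP^{n-1}\times\PP^1$ with hyperplane classes $h_1,h_2$, and let $A=h_1+h_2$. For $M=xh_1+yh_2$ with $x\ge y>-1$ we have
$$
\vol(A+M)=(1+x)^{n-1}(1+y)\vol(A),
$$
so \eqref{eq_main} is an equality. The classes $h_1$ and $h_2$ are on the boundary of $\EffC(X)$, and
$$
r(h_1)=\frac{n(n-2)}{(n-1)^2}=1-\frac1{(n-1)^2},\qquad r(h_2)=0 .
$$
Hence both constants in Corollary \ref{cor_main}(a) are optimal. The same computation applies to the product of an abelian variety and an elliptic curve.
\end{example}

Next we return to the threefold on which a fractional numerical dimension was first observed.

\begin{example}[{\cite[Section 6]{Og14}, \cite{L22}}]\label{ex_Oguiso}
Let $X\subset\PP^3\times\PP^3$ be a general complete intersection of divisors of bidegrees $(1,1)$, $(1,1)$ and $(2,2)$. Its nef cone is spanned by $h_1$ and $h_2$, and
$$
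F(s,t)=(sh_1+th_2)^3=2s^3+18s^2t+18st^2+2t^3 .
$$
A birational involution fixes $h_1$ and sends $h_2$ to $6h_1-h_2$. On the chamber beyond $h_1$ the volume is therefore
$$
F(s+6t,-t)=F(s,t)-112\,t^3 .
$$
So $\vol$ is not $C^3$, although $\MovC(X)=\EffC(X)$.

By continuity we may take $A=h_1$ in Corollary \ref{cor_main}(a) and (c). For $M=h_2-3h_1$ we have $A^2M=0$, $AM^2=-12$ and $M^3=56$, and part (c) reads $6272\le6912$. Let $t_0$ be the largest number such that $h_1-t_0h_2$ is pseudoeffective. Part (a) gives
$$
0.126<\frac{2\sqrt6-3}{15}\le t_0\le1-\frac{\sqrt6}3<0.184 .
$$
The actual value, obtained from the infinite sequence of flops, is $t_0=3-2\sqrt2\approx0.172$.
\end{example}

The last example shows what goes wrong in the presence of an exceptional divisor.

\begin{example}
Let $X$ be the blow-up of $\PP^n$ in a point, $n\ge3$, with hyperplane class $h$ and exceptional divisor $E$. For $0<s<1$ the class $A=h-sE$ is ample of volume $1-s^n$. Hence $\|E\|_A^2\sim n(n-1)s^{n-2}$ tends to zero with $s$, while $A-E$ is not pseudoeffective. So \eqref{eq_main} fails. By the proof of Lemma \ref{lem_regular}, the condition on prime divisors cannot be dropped from Theorem \ref{thm_ample}.
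\end{example}

\end{document}
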